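\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Percolation of Gaussian excursion sets in high dimensions\\
and the last zero of the mean Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest zero of the mean Euler characteristic has long been used,
on the strength of simulations, to estimate the level at which the
excursion sets of a random field start to percolate. We prove that, for
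white noise smoothed by a Gaussian kernel, this estimate is correct to
within six percent in all sufficiently high dimensions $N$. The Gaussian
kinematic formula places the zero at $(2+o(1))\sqrt N$, and we show that
the percolation threshold lies between $(2-o(1))\sqrt N$ and
$(2.104+o(1))\sqrt N$. As far as we know, even the order of growth of
the threshold was unknown.

Above this window, the probability of a connection over a distance $r$
is at most $e^{-cNr}$. The proof slides configurations of points along
an arbitrary path until they reach a shape to which Slepian's inequality
can be applied with little loss. The same argument shows that, above the
energy $2.104$, every component of a superlevel set of the spherical
pure $p$-spin model has diameter $O(p^{-1/2}\log p)$.
\end{abstract}

\section{Introduction}

This paper concerns the level at which the excursion sets of a smooth
Gaussian random field stop being a collection of isolated bumps, and
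whether that level can be read off from the Gaussian kinematic formula
(GKF).

Our starting point is the work of Adler, Subag and Taylor \cite{AST} on
scale and rotation space fields, which are obtained by smoothing white
noise on $\R^N$ and are used to search images for localized signals.
They used the GKF to compute, for every $N$, the leading terms in the
mean Euler characteristic of the excursion sets of these fields. The
statistical value of such a computation rests on a picture. At a high
level the excursion set consists of small, separate components, and the
Euler characteristic counts them. For a fixed parameter space and a level
tending to infinity this picture leads to very accurate approximations
\cite{TTA}. The limit theorems do not say, however, how high a level
must be for the picture to be right.

On a large domain the picture must fail at the \emph{percolation
threshold}, where the bumps coalesce into an unbounded component. The
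GKF has its own point of failure, namely the largest level at which the
mean Euler characteristic per unit volume vanishes. Just below this
level it is negative, and so cannot be counting bumps. The two levels
have been found numerically to be close in many models of random sets;
see Neher, Mecke and Wagner \cite{NMW} and, for the field studied here,
Bobrowski and Skraba \cite{BS}. There is no evident reason for the
agreement. The zero depends only on the law of the field and its first
two derivatives at one point, while the threshold depends on connections
over arbitrarily long distances.

We have two goals. The first is to prove that the two levels are close
when the filter is the Gaussian kernel and the dimension is large. We
shall see that their ratio eventually lies between $1-o(1)$ and
$1.052+o(1)$. The lower bound comes from Morse theory and familiar facts
about random matrices. The upper bound is the main contribution of the
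paper, since it requires ruling out every long path, however it may fold
back on itself. We conjecture that the ratio tends to $1$. We have not
proved this, nor that the ratio converges.

The second goal is to apply the same method on the sphere, to the pure
$p$-spin model. There the corresponding belief is that superlevel sets
break into small pieces at the so-called threshold energy. We prove that,
for large $p$, they have done so completely by the time the energy is six
percent above it.

The following section has the definitions, the main results and a
comparison with earlier work. Section~\ref{sec:plan} describes the plan
of the proofs and the standard tools that they use. The proofs occupy the
rest of the paper.

\section{The field, its Euler characteristic and the main results}

\subsection{The random field}

Throughout, $f$ is the smooth, centered Gaussian field on $\R^N$ with
covariance function
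\[
C(x,y)=e^{-|x-y|^2/2},
\]
often called the Bargmann--Fock field. It can be written as
\begin{equation}\label{eq:series}
f(x)=e^{-|x|^2/2}\sum_{\beta}\xi_\beta\,\frac{x^\beta}{\sqrt{\beta!}},
\end{equation}
where $\beta$ runs over multi-indices and the $\xi_\beta$ are independent
standard normal variables.

In the notation of \cite{AST}, $f$ is the scale space field with the
Gaussian kernel at the scale $\sigma=2^{-1/2}$. At any other fixed scale,
or at any fixed value of the matrix parameter of the rotation space
field, one obtains $f$ composed with an invertible linear map. All these
fields therefore have the same percolation threshold.

We write $B(z,r)$ for the closed ball with center $z$ and radius $r$, and
\[
A_u=\{x\in\R^N: f(x)\ge u\}
\]
for the excursion set. By ergodicity, the probability that $A_u$ has an
unbounded connected component is $0$ or $1$. The percolation threshold
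$u_c(N)$ is the supremum of the levels $u$ for which it is $1$.

\subsection{The last zero of the mean Euler characteristic}

The Riemannian metric induced by $f$ is the Euclidean one. The GKF
\cite{AT} therefore gives
\begin{equation}\label{eq:gkf}
\lim_{T\to\infty}T^{-N}\,\E\bigl\{\chi(A_u\cap[0,T]^N)\bigr\}
=(2\pi)^{-(N+1)/2}H_{N-1}(u)\,e^{-u^2/2},
\end{equation}
where $\chi$ is the Euler characteristic and $H_{N-1}$ is the Hermite
polynomial of degree $N-1$ for the standard Gaussian weight. Let
$u_\chi(N)$ be the largest zero of \eqref{eq:gkf}. By the classical
asymptotics of Hermite zeros \cite{Szego},
\[
u_\chi(N)=(2+o(1))\sqrt N .
\]

\subsection{Main results}

Put
\[
\kappa=2.104 .
\]

\begin{theorem}\label{thm:main}
The percolation threshold satisfies
\[
2\le\liminf_{N\to\infty}\frac{u_c(N)}{\sqrt N}
\le\limsup_{N\to\infty}\frac{u_c(N)}{\sqrt N}\le\kappa .
\]
Equivalently, $1-o(1)\le u_c(N)/u_\chi(N)\le1.052+o(1)$.
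\end{theorem}

In particular, the fraction of space occupied by the excursion set at the
threshold lies between $e^{-(2.214+o(1))N}$ and $e^{-(2-o(1))N}$.

Theorem~\ref{thm:main} follows at once from the next two results, which
describe the excursion set on the two sides of the window.

\begin{theorem}\label{thm:sub}
For every $\alpha>\kappa$ there are $c>0$, $r_0$ and $N_0$, depending
only on $\alpha$, such that, for all $N\ge N_0$ and $r\ge r_0$,
\[
\P\bigl\{\text{a component of }A_{\alpha\sqrt N}\text{ meets both }
B(0,1)\text{ and }\partial B(0,r)\bigr\}\le e^{-cNr}.
\]
\end{theorem}

Since countably many unit balls cover $\R^N$, there is then almost surely
no unbounded component. In fact the components are small in a sense which
does not depend on the dimension. The ball $B(0,R)$ is covered by
$(2R+1)^N$ unit balls. Hence, for $R\ge2$ and with probability at least
$1-e^{-N}$, \emph{every} component which meets $B(0,R)$ has diameter at
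most $K\log R$, where $K$ depends only on $\alpha$.

\begin{theorem}\label{thm:super}
For every $\alpha<2$ there are $c>0$ and $N_0$ such that, for
$N\ge N_0$, the set $A_{\alpha\sqrt N}$ almost surely has an unbounded
component, and
\[
\P\bigl\{A_{\alpha\sqrt N}\cap B(0,\sqrt N)
\text{ is nonempty and connected}\bigr\}\ge1-e^{-cN^{3/2}}.
\]
\end{theorem}

For the last result, let $p\ge3$ be an integer and let $f_p$ be the
centered Gaussian field on the unit sphere $S^{N-1}$ with covariance
$\langle x,y\rangle^p$. This is the Kostlan polynomial of degree $p$.
Also, $\sqrt Nf_p$ is the Hamiltonian of the spherical pure $p$-spin
model, so that the level $\alpha\sqrt N$ corresponds to an energy
$\alpha$ per spin.

\begin{theorem}\label{thm:sphere}
For every $\alpha>\kappa$ there is a constant $K$, depending only on
$\alpha$, with the following property. For every $p\ge3$ and all
$N\ge N_0(\alpha,p)$, with probability at least $1-e^{-N}$, every
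connected component of $\{x\in S^{N-1}:f_p(x)\ge\alpha\sqrt N\}$ has
Euclidean diameter at most $Kp^{-1/2}\log p$.
\end{theorem}

The largest energy of this model grows like $\sqrt{\log p}$, so for large
$p$ the theorem covers almost the whole range of positive energies. The
constant $\kappa$ cannot be replaced by any number less than $2$. Indeed,
let $\alpha$ be less than the threshold energy
$E_\infty=2\sqrt{(p-1)/p}$. Auffinger, Ben Arous and \v Cern\'y
\cite{ABC} showed that, with high probability, the Hessian at every
critical point below the level $\alpha\sqrt N$ has at least two positive
eigenvalues. By Morse theory the superlevel set is then connected. With
high probability it also contains points far from any fixed pole, and
indeed meets every great subsphere in any fixed finite family, so it is
not confined to a small cap.

\subsection{Relation to earlier results}

Finiteness of the percolation threshold for fields such as $f$ goes back
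to Molchanov and Stepanov \cite{MS}. Rivera and Vanneuville \cite{RV}
proved that $u_c(2)=0$, which is also the value of $u_\chi(2)$.
Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} proved that
$u_c(N)>0$ for $N\ge3$, and Severo \cite{Severo} proved that, in each
fixed dimension, connection probabilities decay exponentially above
$u_c(N)$. Adler, Moldavskaya and Samorodnitsky \cite{AMS} found the large
deviation rate for the existence of a path in $A_u$ when $N$ is fixed and
$u\to\infty$. None of these results determines the growth of $u_c(N)$.

High-dimensional asymptotics are known for some other dependent models.
Drewitz and Rodriguez \cite{DR} treated the lattice Gaussian free field,
which becomes close to an independent field as the dimension grows.
Charbonneau and Michelen \cite{CM} recently found the order of the
threshold for the complement of a union of random balls.

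It has been understood since the work of Bray and Dean \cite{BD}, and of
\cite{ABC} on the sphere, that in high dimensions the index of a typical
critical point is tied to its height. Subag \cite{Subag} used the
abundance of positive Hessian eigenvalues to construct ascending paths.
Theorem~\ref{thm:super} carries these ideas over to infinite volume.

They do not give Theorems~\ref{thm:sub} and~\ref{thm:sphere}. Saddles
which join two maxima occur above the level $2\sqrt N$ as well. They are
rarer than maxima, but the calculations of Ros, Biroli and Cammarota
\cite{RBC} indicate that a high maximum is surrounded by exponentially
many of them, so their rarity does not prevent them from forming long
chains. The view that $p$-spin level sets nevertheless break apart at
$E_\infty$ is discussed by Kent-Dobias \cite{KD1,KD2}. The closest
rigorous result that we know is that of El Alaoui, Montanari and Sellke
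\cite{AMSe}. For large $p$ and a range of temperatures, they construct
small, well separated clusters which carry all but an exponentially small
part of the Gibbs measure. Theorem~\ref{thm:sphere} allows no exceptional
set. This matters for percolation, because a path has no volume.

\section{The plan of the proofs, and some standard tools}\label{sec:plan}

If $f\ge u$ along a path, then $f(x_1)+\dots+f(x_n)\ge nu$ for any $n$
points on it. Slepian's inequality bounds the maximum of this sum over
all configurations of a given shape. The bound has two terms which depend
on the shape. One is the variance of the sum, which is small when the
points are far apart. The other is the logarithm of a volume, which is
small when they are close together.

The difficulty is to make both terms small when nothing is known about
the path. We do this by doubling. Suppose that a good configuration of
$n$ points can be moved continuously from one end of the path to the
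other. Then two such configurations can be moved together so that a
certain correlation between them keeps a prescribed value. A
Cauchy--Schwarz inequality shows that this one correlation controls both
the variance and the volume of the resulting configuration of $2n$
points.

We shall use the inequalities of Slepian, Sudakov--Fernique and
Borell--TIS, all of which are in Chapter~2 of \cite{AT}. The last says
that if $Y$ is the maximum of a continuous centered Gaussian process on a
compact set, with variances at most $s^2$, then
\begin{equation}\label{eq:borell}
\P\{Y\ge\E Y+t\}\le e^{-t^2/(2s^2)},\qquad t\ge0.
\end{equation}
The same bound holds, for both tails, for any measurable function $Y$ of
the sequence $(\xi_\beta)$ which is $s$-Lipschitz with respect to
$\ell^2$ perturbations \cite{Ledoux}.

We also use the fact that a $\delta$-separated subset of a ball of radius
$r$ in $\R^d$ has at most $(1+2r/\delta)^d$ points. Finally, we need a
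crude bound on derivatives. If $|\beta|\le3$, then $\partial^\beta f$ has
variance at most $15$ and
$\E(\partial^\beta f(x)-\partial^\beta f(y))^2\le105|x-y|^2$. Comparing
with a linear field by the Sudakov--Fernique inequality, we obtain
\begin{equation}\label{eq:crude}
\E\max_{B(0,r)}|\partial^\beta f|\le K_0\,r\sqrt N,
\qquad r\ge1,\ |\beta|\le3,
\end{equation}
where $K_0$ is an absolute constant.

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

A \emph{configuration} is an ordered $n$-tuple $\bx=(x_1,\dots,x_n)$ of
points of $\R^N$, not necessarily distinct. Its Gram matrix is
$Q=(\langle x_i,x_j\rangle)_{i,j\le n}$.

\subsection{Configurations with a given Gram matrix}

We begin with the probabilistic estimate. In the language of spin glasses
it is a one-step replica symmetry breaking bound for coupled replicas, of
the kind introduced by Guerra \cite{Guerra}; compare \cite{PT}. Its first
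step is a special case of the comparison theorem for the Wills functional
\cite{Vitale,Mourtada}. We give a direct proof.

\begin{lemma}\label{lem:slepian}
Let $\mathcal X$ be a compact set of configurations of $n$ points, all
with the same Gram matrix $Q$. Let $G$ be a continuous centered Gaussian
process on $\mathcal X$ with constant variance $v$. Suppose that, for a
nonnegative definite $n\times n$ matrix $\Gamma$,
\begin{equation}\label{eq:incr}
\E\bigl(G(\bx)-G(\by)\bigr)^2\le
\sum_{i,j}\Gamma_{ij}\langle x_i-y_i,\,x_j-y_j\rangle,
\qquad\bx,\by\in\mathcal X .
\end{equation}
Then, for every $\ell>0$,
\[
\log\E\exp\Bigl(\sqrt N\max_{\mathcal X}G\Bigr)\le
\frac N2\Bigl[v+\ell\Tr\Gamma+\log\det(I+Q/\ell)\Bigr].
\]
\end{lemma}

\begin{proof}
Adding a small multiple of $I$ to $\Gamma$, we may assume that $\Gamma$
is positive definite. Let $g_1,\dots,g_n$ be centered, jointly Gaussian
vectors in $\R^N$ with $\E g_ig_j'=\Gamma_{ij}I$, and put
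$L(\bx)=\sum_i\langle g_i,x_i\rangle$. On $\mathcal X$, the process $L$
has constant variance $w=\Tr(\Gamma Q)$, and $\E(L(\bx)-L(\by))^2$ is the
right-hand side of \eqref{eq:incr}.

Let $\zeta$ be an independent standard normal variable. The processes
$G+\sqrt w\,\zeta$ and $L+\sqrt v\,\zeta$ have equal variances, and the
first has the smaller increments. By Slepian's inequality its maximum is
stochastically smaller, and so
\begin{equation}\label{eq:slep}
e^{Nw/2}\,\E e^{\sqrt N\max G}\le e^{Nv/2}\,\E e^{\sqrt N\max L}.
\end{equation}

For any positive definite $M$, and all $\bx\in\mathcal X$,
\[
\sqrt N\,L(\bx)\le
\frac12\sum_{i,j}\bigl((\Gamma+M)^{-1}\bigr)_{ij}\langle g_i,g_j\rangle
+\frac N2\Tr\bigl((\Gamma+M)Q\bigr).
\]
The exponential of the first term on the right has expectation
\[
\det\bigl(I-\Gamma(\Gamma+M)^{-1}\bigr)^{-N/2}
=\det(I+M^{-1}\Gamma)^{N/2}.
\]
Substituting into \eqref{eq:slep}, the terms in $w$ cancel, and we find
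\begin{equation}\label{eq:M}
\log\E e^{\sqrt N\max G}\le
\frac N2\Bigl[v+\Tr(MQ)+\log\det(I+M^{-1}\Gamma)\Bigr].
\end{equation}

It remains to choose $M$. Let $P=Q+\varepsilon I$, with $\varepsilon>0$.
The symmetric matrices $P^{1/2}\Gamma P^{1/2}$ and
$\Gamma^{1/2}P\Gamma^{1/2}$ have the same eigenvalues, so there is an
orthogonal $O$ with
$P^{1/2}\Gamma P^{1/2}=O\Gamma^{1/2}P\Gamma^{1/2}O'$. Take
\[
M=\ell\,P^{-1/2}O\Gamma O'P^{-1/2}.
\]
Then $\Tr(MQ)\le\Tr(MP)=\ell\Tr\Gamma$. Moreover,
\[
P^{-1/2}(M^{-1}\Gamma)P^{1/2}
=\ell^{-1}O\Gamma^{-1}O'\,P^{1/2}\Gamma P^{1/2}
=\ell^{-1}O\Gamma^{-1/2}P\,\Gamma^{1/2}O',
\]
so that $M^{-1}\Gamma$ is similar to $P/\ell$. Insert this in
\eqref{eq:M} and let $\varepsilon\to0$.
\end{proof}

The lemma applies to $G(\bx)=\sum_if(x_i)$. The matrix
$\Gamma_{ij}=C(x_i,x_j)$ depends only on $Q$. If $\bx$ and $\by$ both
have Gram matrix $Q$, then $e^t\ge1+t$ gives
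\[
\E\,G(\bx)G(\by)=\sum_{i,j}\Gamma_{ij}\,e^{\langle x_i,y_j\rangle-Q_{ij}}
\ge\sum_{i,j}\Gamma_{ij}\bigl(1+\langle x_i,y_j\rangle-Q_{ij}\bigr),
\]
which is equivalent to \eqref{eq:incr}. In this case
\begin{equation}\label{eq:vG}
v=\sum_{i,j}C(x_i,x_j),\qquad\Tr\Gamma=n .
\end{equation}

\subsection{Joining two configurations}

From now on we fix
\[
\ell=3/4 .
\]
The matrix $Q+\ell I$ is the Gram matrix of the lifted points
$\hat x_i=(x_i,\sqrt\ell\,e_i)\in\R^N\times\R^n$, where $e_1,\dots,e_n$
is the standard basis of $\R^n$. Let $D(\bx)$ be the Gram determinant of
$\hat x_2-\hat x_1,\dots,\hat x_n-\hat x_1$, with $D(\bx)=1$ if $n=1$,
and put
\begin{equation}\label{eq:m}
m(\bx)=\sum_{i,j}e^{-|\hat x_i-\hat x_j|^2/2}
=n+e^{-\ell}\sum_{i\ne j}C(x_i,x_j).
\end{equation}
A Gram determinant is unchanged when one vector is subtracted from
another. It is also at most the product of the Gram determinants of any
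two groups into which the vectors are divided. Hence
\begin{equation}\label{eq:det}
\det(I+Q/\ell)\le\ell^{-n}\bigl(|x_1|^2+\ell\bigr)D(\bx).
\end{equation}

For two configurations $\bx$ and $\by$ of $n$ points each, let $\bx\by$
denote their concatenation, and define
\[
\rho(\bx,\by)=\frac{e^{-\ell}\sum_{i,j}C(x_i,y_j)}{\sqrt{m(\bx)\,m(\by)}}.
\]
This number is all that we need to know about their relative position.

\begin{lemma}\label{lem:join}
We have $\rho(\bx,\bx)\ge e^{-\ell}$. Furthermore, with
$\rho=\rho(\bx,\by)$,
\begin{align}
m(\bx\by)&\le(1+\rho)\bigl(m(\bx)+m(\by)\bigr),\label{eq:j1}\\
D(\bx\by)&\le2\log(1/\rho)\,D(\bx)D(\by),\label{eq:j2}\\
\diam(\bx\by)&\le\diam(\bx)+\diam(\by)+\sqrt{2\log(n/\rho)}.
\label{eq:j3}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $m(\bx)\le\sum_{i,j}C(x_i,x_j)$. The
identity
\[
m(\bx\by)=m(\bx)+m(\by)+2\rho\sqrt{m(\bx)m(\by)}
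\]
gives \eqref{eq:j1}. Since $m(\bx),m(\by)\ge n$, some pair $i,j$ has
$C(x_i,y_j)\ge\rho/n$, and this gives \eqref{eq:j3}.

For \eqref{eq:j2}, lift $\bx\by$ to $\R^N\times\R^{2n}$, and call the
lifted points $\hat x_1,\dots,\hat x_n,\hat y_1,\dots,\hat y_n$. Let $U$
be the linear span of all the differences $\hat x_i-\hat x_1$ and
$\hat y_j-\hat y_1$. The vectors $\hat y_j-\hat x_i$ all have the same
component $h$ orthogonal to $U$. Now $D(\bx\by)$ is the Gram determinant
of the $2n-2$ nontrivial differences above together with
$\hat y_1-\hat x_1$. Therefore
\[
D(\bx\by)\le|h|^2D(\bx)D(\by).
\]
On the other hand, $|\hat y_j-\hat x_i|^2=|h|^2+|(\hat y_j-h)-\hat x_i|^2$.
The Gaussian kernel is positive definite and translation invariant, so
the Cauchy--Schwarz inequality gives
\[
\rho\sqrt{m(\bx)m(\by)}
=e^{-|h|^2/2}\sum_{i,j}e^{-|(\hat y_j-h)-\hat x_i|^2/2}
\le e^{-|h|^2/2}\sqrt{m(\bx)m(\by)} .
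\]
Thus $|h|^2\le2\log(1/\rho)$.
\end{proof}

\subsection{Sliding along a path}

Put
\[
a=1.2852,\qquad b=1.8845 .
\]
We call a configuration of $n$ points \emph{good} if
\begin{equation}\label{eq:good}
\sum_{i,j}C(x_i,x_j)\le an,\qquad\log D(\bx)\le bn,\qquad
\diam(\bx)\le4n .
\end{equation}
These conditions are closed and invariant under rigid motions. The
following deterministic statement is the heart of the proof. Its
topological step is a form of the mountain climbing lemma
\cite{Whittaker}.

\begin{proposition}\label{prop:slide}
Let $n=2^J$, and let $\gamma:[0,1]\to\R^N$ be a smooth path with
$|\gamma(1)-\gamma(0)|\ge4n$. Then there is a good configuration of $n$
points, all on $\gamma$, with $x_1=\gamma(0)$.
\end{proposition}

\begin{proof}
Put $r_j=e^{-j-3/2}$ and
\[
\Pi_j=\prod_{i=1}^j(1+1.001\,r_i),\qquad
b_j=\sum_{i=1}^j2^{-i}\log(2i+3),\qquad
d_j=\sum_{i=1}^j2^{-i}\sqrt{4i+2}.
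\]
Since $\sum_{i\ge1}2^{-i}i=2$, Jensen's inequality gives
$d_j\le\sqrt{10}<4$.

We claim that for each $j=0,\dots,J$ there is a smooth family
$\bx^j(t)$, $0\le t\le1$, of configurations of $2^j$ points on $\gamma$,
such that the first point of $\bx^j(0)$ is $\gamma(0)$, the last point of
$\bx^j(1)$ is $\gamma(1)$, and, for all $t$,
\begin{equation}\label{eq:ind}
m(\bx^j(t))\le2^j\Pi_j,\qquad
\log D(\bx^j(t))\le2^jb_j,\qquad
\diam(\bx^j(t))\le2^jd_j .
\end{equation}

For $j=0$ take $\bx^0(t)=\gamma(t)$. Suppose that $1\le j\le J$ and that
$\bx^{j-1}$ has been constructed. Consider the smooth function
\[
\varphi(s,t)=\rho\bigl(\bx^{j-1}(s),\bx^{j-1}(t)\bigr)
\]
on the triangle $\Delta=\{0\le s\le t\le1\}$. If $\varphi(s,t)\ge r_j$,
then $2\log(2^{j-1}/\varphi(s,t))\le4j+2$, and \eqref{eq:j3} gives
\begin{equation}\label{eq:diamstep}
\diam\bigl(\bx^{j-1}(s)\,\bx^{j-1}(t)\bigr)
\le2^jd_{j-1}+\sqrt{4j+2}=2^jd_j<4n .
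\end{equation}
The configuration $\bx^{j-1}(0)\,\bx^{j-1}(1)$ contains both ends of
$\gamma$, so it follows that $\varphi(0,1)<r_j$. On the diagonal,
$\varphi(t,t)\ge e^{-\ell}>1.001\,r_j$.

By Sard's theorem, there is a $\rho_j\in(r_j,1.001\,r_j)$ which is a
regular value of $\varphi$ and of its restrictions to the sides $\{s=0\}$
and $\{t=1\}$ of $\Delta$. The level set $\{\varphi=\rho_j\}$ misses the
diagonal and the corner $(0,1)$. It is therefore a finite union of smooth
circles and arcs, and the ends of the arcs are exactly its intersections
with these two sides. Along the side $\{s=0\}$ the function
$\varphi-\rho_j$ passes from positive to negative values, so this side
contains an odd number of ends. Hence some arc joins $\{s=0\}$ to
$\{t=1\}$.

Parametrize this arc smoothly as $(s(\tau),t(\tau))$, $0\le\tau\le1$,
with $s(0)=0$ and $t(1)=1$, and put
\[
\bx^j(\tau)=\bx^{j-1}(s(\tau))\,\bx^{j-1}(t(\tau)).
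\]
This family has the required first and last points. Since
$2\log(1/\rho_j)\le2j+3$, the three bounds in \eqref{eq:ind} follow from
\eqref{eq:j1}, \eqref{eq:j2} and \eqref{eq:diamstep}. This proves the
claim.

It remains to check that $\bx=\bx^J(0)$ is good. Keeping the first three
factors of $\Pi_J$, and using $1+t\le e^t$ for the others, we have
\[
\Pi_J\le1.08217\times1.03023\times1.01113\times e^{0.00648}<1.1347 .
\]
By \eqref{eq:m}, and since $e^{3/4}<2.1171$,
\[
\sum_{i,j}C(x_i,x_j)=n+e^{\ell}\bigl(m(\bx)-n\bigr)
\le n(1+2.1171\times0.1347)<an .
\]
Applying Jensen's inequality to the terms of $b_J$ with $i\ge6$, we also
have
\[
b_J\le\frac{\log5}2+\frac{\log7}4+\frac{\log9}8+\frac{\log11}{16}
+\frac{\log13}{32}+\frac{\log17}{32}=1.88441\ldots<b .
\]
Finally, $\diam(\bx)\le nd_J<4n$.
\end{proof}

\subsection{The maximum over good configurations}

The value of $\kappa$ comes from the inequality
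\begin{equation}\label{eq:kappa}
\kappa_0:=\tfrac12\,(a+b+\ell-\log\ell)
<\tfrac12\,(1.2852+1.8845+1.0377)=2.1037<\kappa .
\end{equation}
For $n$ a power of two and $z\in\R^N$, define
\[
Y_n(z)=\max\Bigl\{\sum_{i=1}^nf(x_i):\ \bx\text{ is good and }
|x_1-z|\le1\Bigr\}.
\]
The maximum is over a compact set, which is nonempty by
Proposition~\ref{prop:slide}.

\begin{proposition}\label{prop:mean}
For all sufficiently large $N$, all $z$, and all powers of two
$n\le N^{2/3}$,
\[
\E\,Y_n(z)\le\sqrt N\,(\kappa n+1).
\]
\end{proposition}

\begin{proof}
By stationarity we may take $z=0$. Let $\mathcal Q$ be the set of Gram
matrices of good configurations with $|x_1|\le1$. For $Q\in\mathcal Q$,
let $Z(Q)$ be the maximum of $\sum_if(x_i)$ over all configurations with
Gram matrix $Q$. By Lemma~\ref{lem:slepian}, together with
\eqref{eq:vG}, \eqref{eq:det} and \eqref{eq:good},
\begin{equation}\label{eq:ZQ}
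\log\E\,e^{\sqrt N Z(Q)}\le N\bigl(\kappa_0n+\tfrac12\log(1+\ell)\bigr).
\end{equation}

The matrices $Q^{1/2}$, $Q\in\mathcal Q$, have Hilbert--Schmidt norm at
most $\sqrt n(4n+1)\le5N$. Let $\delta=N^{-3}$. For large $N$ there is a
set $\mathcal N\subset\mathcal Q$, with at most $N^{5n^2}$ elements, such
that every $Q\in\mathcal Q$ satisfies
$\|Q^{1/2}-Q_0^{1/2}\|_{HS}\le\delta$ for some $Q_0\in\mathcal N$.

Regard a configuration with Gram matrix $Q$ as an $N\times n$ matrix. It
can be written as $VQ^{1/2}$, where $V$ has orthonormal columns. The
configuration $VQ_0^{1/2}$ has Gram matrix $Q_0$, and each of its points
is within $\delta$ of the corresponding original point. Both
configurations lie in $B(0,4n+1)$. Thus
\[
Y_n(0)\le\max_{Q_0\in\mathcal N}Z(Q_0)+n\delta\max_{B(0,4n+1)}|\nabla f| .
\]
By \eqref{eq:crude}, the last term has mean at most
$5K_0n^2N^{3/2}\delta\le5K_0N^{-1/6}$. By Jensen's inequality and
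\eqref{eq:ZQ},
\[
\E\max_{Q_0\in\mathcal N}Z(Q_0)
\le\frac1{\sqrt N}\log\sum_{Q_0\in\mathcal N}\E\,e^{\sqrt NZ(Q_0)}
\le\sqrt N\Bigl(\kappa_0n+\tfrac12\log\tfrac74+\frac{5n^2\log N}N\Bigr).
\]
Since $5nN^{-1}\log N\le5N^{-1/3}\log N\to0$, the result follows from
\eqref{eq:kappa}.
\end{proof}

\subsection{From configurations to long connections}

We can now prove Theorem~\ref{thm:sub}. Put $\eta=(\alpha-\kappa)/2$ and
$r_0=\max(5,120/\eta)$, and let $n_*$ be the largest power of two not
exceeding $N^{2/3}$. Denote the event in the theorem by $\mathcal E_r$.
On $\mathcal E_r$, a component of the open set
$\{f>(\kappa+\eta)\sqrt N\}$ meets both $B(0,1)$ and $\partial B(0,r)$.
This open set therefore contains a smooth path $\gamma$ with
$|\gamma(0)|\le1$ and $|\gamma(1)|=r$.

\medskip\noindent
\emph{The case $r_0\le r\le60n_*$.}
Let $n$ be the largest power of two not exceeding $\min(n_*,r/5)$. Then
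$4n\le r-1$ and $n\ge r/60\ge2/\eta$. On $\mathcal E_r$,
Proposition~\ref{prop:slide} gives $Y_n(0)\ge n(\kappa+\eta)\sqrt N$. By
Proposition~\ref{prop:mean}, this exceeds $\E Y_n(0)$ by at least
$n\eta\sqrt N/2$. The sums which define $Y_n(0)$ have variance at most
$an\le2n$. Hence, by \eqref{eq:borell},
\[
\P(\mathcal E_r)\le e^{-Nn\eta^2/16}\le e^{-Nr\eta^2/960}.
\]

\medskip\noindent
\emph{The case $r>60n_*$.}
Now take $n=n_*$, and put $q=\lfloor(r-1)/(20n)\rfloor$, so that
$qn\ge r/40$. Let $y_1=\gamma(0)$ and, for $k<q$, let $y_{k+1}$ be the
last point of $\gamma$ in $B(y_k,20n)$. For $k\le q$ we have
$|y_k|\le1+20n(k-1)$, so $y_k$ is at distance at least $20n$ from
$\gamma(1)$. It follows that $|y_{k+1}-y_k|=20n$ and that
$|y_k-y_l|\ge20n$ whenever $k\ne l$.

Fix a maximal $1$-separated set $\Lambda\subset\R^N$, and choose
$z_k\in\Lambda$ with $|z_k-y_k|\le1$. Then
\begin{equation}\label{eq:seq}
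|z_1|\le2,\qquad|z_{k+1}-z_k|\le20n+2,\qquad
|z_k-z_l|\ge18n\quad(k\ne l).
\end{equation}
There are at most $(40n+5)^{Nq}$ sequences in $\Lambda$ which satisfy
\eqref{eq:seq}. Applying Proposition~\ref{prop:slide} to the part of
$\gamma$ which follows $y_k$, for each $k$, we see that on $\mathcal E_r$
one of these sequences satisfies
\begin{equation}\label{eq:sumY}
\sum_{k=1}^qY_n(z_k)\ge qn(\kappa+\eta)\sqrt N .
\end{equation}

Fix a sequence satisfying \eqref{eq:seq}. The left-hand side of
\eqref{eq:sumY} is the maximum of a centered Gaussian process, indexed by
$q$-tuples of good configurations. The $k$th configuration lies in
$B(z_k,4n+1)$, so its points are at distance at least $|z_k-z_l|/2$ from
those of the $l$th. Since $18n\ge9N^{2/3}$, we have, for large $N$ and
each $k$,
\[
\sum_{l\ne k}e^{-|z_k-z_l|^2/8}
\le\sum_{j\ge18n}(2j+3)^Ne^{-j^2/8}
\le\sum_{j\ge18n}e^{-j}\le2e^{-18n}.
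\]
The variances of the process are therefore at most
$q(an+2n^2e^{-18n})\le2qn$. By Proposition~\ref{prop:mean} and
\eqref{eq:borell}, the probability of \eqref{eq:sumY} is at most
$e^{-Nqn\eta^2/16}$. Summing over sequences, and recalling that
$n\to\infty$ with $N$, we obtain, for large $N$,
\[
\P(\mathcal E_r)\le(40n+5)^{Nq}e^{-Nqn\eta^2/16}
\le e^{-Nqn\eta^2/32}\le e^{-Nr\eta^2/1280}.
\]
This proves the theorem, with $c=\eta^2/1280$. \qed

\section{Proof of Theorem \ref{thm:super}}

We first give a local condition under which the excursion set in a ball
is connected. We then show that the balls in which it holds percolate.
Throughout this section, $u=\alpha\sqrt N$ with $\alpha<2$, and
$R=\sqrt N$.

\subsection{A condition on the Hessian}

Put $W(x)=\nabla^2f(x)+f(x)I$. Let $\mathcal J(x)$ be the vector whose
entries are the $\partial_if(x)$, the $W_{ii}(x)/\sqrt2$ and the
$W_{ij}(x)$ with $i<j$. By \eqref{eq:series}, the entries of
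$\mathcal J(0)$ are the $\xi_\beta$ with $1\le|\beta|\le2$. By
stationarity, $\mathcal J(x)$ is a standard Gaussian vector for every
$x$. In particular, $W(x)$ belongs to the Gaussian orthogonal ensemble,
with off-diagonal variance one.

Let $\lambda_1\ge\lambda_2\ge\cdots$ denote ordered eigenvalues, let
$k=\lceil\sqrt N\rceil$, and define
\[
F(x)=\frac1k\sum_{i=3}^{k+2}\lambda_i(W(x))-\frac{|\nabla f(x)|}R,
\qquad X(z)=\min_{B(z,2R)}F .
\]

\begin{lemma}\label{lem:morse}
Let $B\subset B(z,2R)$ be a fixed ball of radius at least $R$. Almost
surely on the event $\{X(z)>u\}$, the set $A_u\cap B$ is nonempty and
connected.
\end{lemma}

\begin{proof}
The field and its first two derivatives have a nondegenerate joint
distribution at each point. Hence, almost surely, $f$ is a Morse function
on the manifold with boundary $B$, and $u$ is not a critical value of $f$
or of $f|_{\partial B}$; see \cite[Section 11.3]{AT}.

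By Morse theory \cite{GM}, $B$ has the homotopy type of $A_u\cap B$ with
finitely many cells attached. There is one cell for each interior
critical point of $f$ with $f<u$, and one for each critical point of
$f|_{\partial B}$ at which $f<u$ and $\nabla f$ points outward. The
dimension of the cell is the number of positive eigenvalues of the
Hessian of $f$ or of $f|_{\partial B}$, respectively.

At every point of $B$ where $f<u$,
\[
\lambda_3(\nabla^2f)-|\nabla f|/R\ge F-f>0 .
\]
Thus the interior cells have dimension at least three. If $B$ has radius
$R'\ge R$, the Hessian of $f|_{\partial B}$ at one of the boundary points
in question is the restriction of $\nabla^2f-(|\nabla f|/R')I$ to a
hyperplane. By interlacing, it has at least two positive eigenvalues.
Attaching a cell of dimension two or more does not change the number of
components. Hence $A_u\cap B$ has exactly one.
\end{proof}

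\subsection{The probability that the condition fails}

By the Hoffman--Wielandt inequality, $F(x)$ is a Lipschitz function of
$\mathcal J(x)$, with constant at most $\sqrt{2/k}+1/R\le2N^{-1/4}$ for
large $N$. Since $k=o(N)$, the semicircle law shows that
$F(x)\ge(2-o(1))\sqrt N$ with probability tending to one. (Both facts
about matrices can be found in \cite{AGZ}.) By concentration,
$\E F(x)\ge(2-o(1))\sqrt N$.

Take an $N^{-5}$-net of $B(z,2R)$ with at most $N^{6N}$ points. By
concentration again, the minimum of $F$ over the net has mean at least
\[
\E F(z)-2N^{-1/4}\sqrt{12N\log N}.
\]
The vector $\mathcal J$ has at most $N^2$ entries. Therefore, by
\eqref{eq:crude}, the difference between this minimum and $X(z)$ has mean
$O(N^{-5}\cdot N^3\cdot R\sqrt N)=o(1)$. With $\varepsilon=(2-\alpha)/2$,
we conclude that, for large $N$,
\begin{equation}\label{eq:EX}
\E X(z)\ge u+\varepsilon\sqrt N .
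\end{equation}

Consider the planar lattice $R\,\Z^2\times\{0\}^{N-2}$, and call a site
$z$ \emph{closed} if $X(z)\le u$ and \emph{open} otherwise. Let
$z_1,\dots,z_q$ be sites at mutual distances at least $8R$, and let
$x_i\in B(z_i,2R)$. Then $|x_i-x_j|\ge|z_i-z_j|/2$. For $i\ne j$, the
covariance between an entry of $\mathcal J(x_i)$ and an entry of
$\mathcal J(x_j)$ is bounded in absolute value by
\[
K_1(1+|x_i-x_j|)^4e^{-|x_i-x_j|^2/2}\le K_2\,e^{-|z_i-z_j|^2/10},
\]
with absolute constants $K_1$ and $K_2$. In the covariance matrix of
$(\mathcal J(x_1),\dots,\mathcal J(x_q))$, the off-diagonal entries in
any row therefore have absolute sum at most
\[
K_2N^2\sum_{w\in\Z^2\setminus\{0\}}e^{-N|w|^2/10}\le1
\]
for large $N$. So this matrix has norm at most $2$.

It follows that $\sum_iF(x_i)$ is a Lipschitz function of $(\xi_\beta)$,
with constant at most $2\sqrt{2q}\,N^{-1/4}$. The same is then true of
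its minimum over $x_1,\dots,x_q$, which is $\sum_iX(z_i)$. By
\eqref{eq:EX} and concentration,
\begin{equation}\label{eq:closed}
\P\{z_1,\dots,z_q\text{ are all closed}\}
\le\exp\bigl(-q\varepsilon^2N^{3/2}/16\bigr).
\end{equation}
The case $q=1$, together with Lemma~\ref{lem:morse}, proves the second
assertion of Theorem~\ref{thm:super}.

\subsection{An unbounded component}

Any set of $s$ sites contains at least $s/64$ sites at mutual distances
at least $8R$, as one sees by reducing lattice coordinates modulo $8$. By
\eqref{eq:closed}, the $s$ sites are all closed with probability at most
$\theta_N^s$, where $\theta_N\to0$.

If the origin is open but lies on no infinite nearest neighbor path of
open sites, then it is surrounded by a circuit of closed sites, with
diagonal steps allowed. There are at most $s8^s$ such circuits of length
$s$. Hence, for large $N$, there is an infinite path of open sites with
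positive probability.

If $z$ and $z'$ are neighboring open sites, then
$B(z,R)\subset B(z,2R)\cap B(z',2R)$. By Lemma~\ref{lem:morse}, the sets
$A_u\cap B(z,2R)$ and $A_u\cap B(z',2R)$ are connected, and both contain
the nonempty set $A_u\cap B(z,R)$. Their union along an infinite open
path is an unbounded connected subset of $A_u$. Such a subset exists with
positive probability and so, by ergodicity, almost surely. \qed

\section{Spherical spin glasses}

In this section we prove Theorem~\ref{thm:sphere}.
Proposition~\ref{prop:slide} applies to any smooth path in $\R^N$, so
only the estimate of Proposition~\ref{prop:mean} needs to be adapted.

Let $S$ be the sphere of radius $\sqrt p$, and put
$g(x)=f_p(x/\sqrt p)$ for $x\in S$. Whenever $\langle x,y\rangle\ge0$,
\begin{equation}\label{eq:covp}
\E\,g(x)g(y)=\Bigl(\frac{\langle x,y\rangle}p\Bigr)^p
=\Bigl(1-\frac{|x-y|^2}{2p}\Bigr)^p\le C(x,y).
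\end{equation}
Put $\eta=(\alpha-\kappa)/2$, and let $n$ be the smallest power of two
such that
\begin{equation}\label{eq:np}
n\eta\ge2\log9+\log(p+1)\qquad\text{and}\qquad n\eta^2\ge16 .
\end{equation}
Then $n\le K'\log p$, where $K'$ depends only on $\alpha$. We shall prove
the theorem with $K=32K'$. If $16n>\sqrt p$ there is nothing to prove,
since then $Kp^{-1/2}\log p>2$. So assume that $4n\le\sqrt p/4$.

Cover $S$ by at most $9^N$ balls $B(z,\sqrt p/4)$ with $z\in S$. Every
good configuration of $n$ points on $S$ lies in one of the balls
$B(z,\sqrt p/2)$. Any two points of the larger cap
$S_z=S\cap B(z,0.6\sqrt p)$ have a positive inner product.

Let $Q$ be the Gram matrix of a good configuration on $S$. Let
$\mathcal X(z,Q)$ be the set of configurations in $S_z$ with Gram matrix
$Q$, and put $G(\bx)=\sum_ig(x_i)$. For $\bx,\by\in\mathcal X(z,Q)$, the
convexity of $t^p$ on $[0,\infty)$ gives
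\[
\E\,G(\bx)G(\by)\ge\sum_{i,j}\Bigl[(Q_{ij}/p)^p
+(Q_{ij}/p)^{p-1}\bigl(\langle x_i,y_j\rangle-Q_{ij}\bigr)\Bigr].
\]
Thus \eqref{eq:incr} holds with $\Gamma_{ij}=(Q_{ij}/p)^{p-1}$. This
matrix has trace $n$, and it is nonnegative definite by the Schur product
theorem. By \eqref{eq:covp} and \eqref{eq:good}, the variance of $G$ is
at most $an$. Lemma~\ref{lem:slepian} and \eqref{eq:det} now give,
whenever $\mathcal X(z,Q)$ is nonempty,
\[
\log\E\exp\Bigl(\sqrt N\max_{\mathcal X(z,Q)}G\Bigr)
\le N\bigl(\kappa_0n+\tfrac12\log(p+\ell)\bigr).
\]

Discretize the Gram matrices as in the proof of
Proposition~\ref{prop:mean}, this time with $\delta=N^{-p}$. Since $n$
and $p$ are fixed, the net has size polynomial in $N$. For large $N$, a
good configuration in $S\cap B(z,\sqrt p/2)$ is moved to a configuration
in $S_z$. The field $g$ is a homogeneous polynomial which can be written
with $N^p$ independent, identically distributed Gaussian coefficients, so
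its Lipschitz constant on $S$ has mean $O(N^{p/2})$. The error due to the
discretization therefore has mean $o(1)$.

Let $Y$ be the maximum of $G$ over all good configurations of $n$ points
on $S$. Summing the exponential moments over the caps and the net, and
using $\kappa_0<\kappa$ and \eqref{eq:np}, we find that, for large $N$,
\[
\E Y\le\sqrt N\bigl(\kappa n+\log9+\tfrac12\log(p+1)\bigr)
\le n(\kappa+\eta/2)\sqrt N .
\]
By \eqref{eq:borell} and \eqref{eq:np},
\[
\P\bigl\{Y\ge n(\kappa+\eta)\sqrt N\bigr\}\le e^{-Nn\eta^2/16}\le e^{-N}.
\]

Suppose that a component of $\{g\ge\alpha\sqrt N\}$ has diameter at least
$4n$. Then the relatively open set $\{g>(\kappa+\eta)\sqrt N\}$ contains
a smooth path whose ends are at least $4n$ apart, and
Proposition~\ref{prop:slide} gives $Y\ge n(\kappa+\eta)\sqrt N$. Hence,
with probability at least $1-e^{-N}$, all components have diameter less
than $4n$. On the unit sphere this diameter becomes
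$4n/\sqrt p\le Kp^{-1/2}\log p$, which completes the proof. \qed

\end{document}
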